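\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\VMHS}{VMHS}
\DeclareMathOperator{\LS}{LS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\mc}{\mathcal}

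\title[Failure of left exactness]{On the failure of left exactness for Hodge theoretic fundamental groups of families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth projective family gives rise to a right exact sequence of Hodge theoretic fundamental groups. For the universal curve, Xu showed that this sequence fails to be left exact at some arithmetic curve of each genus $g\geq2$, and that it does not split when $g\geq3$. We prove that left exactness fails on a dense subset of $\mc M_2$. For $g\geq3$ we prove that it fails at every curve which maps with degree at least two to a hyperbolic orbicurve, and so at every curve with a non-trivial automorphism. In any family of Galois covers of the line, the locus of failure is empty if the family is isotrivial and dense otherwise. We also extend the non-splitting statement to $g=2$.
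\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the fibers at which the homotopy sequence of Hodge theoretic fundamental groups is not left exact. For a smooth connected complex variety $X$, write $\VMHS(X)$ for the Tannakian category of admissible graded-polarizable $\Q$-variations of mixed Hodge structure whose local systems admit a $\Z$-structure. Write $\LS^{\mathrm{Hdg}}(X)$ for the category of subquotients of these local systems. For a smooth projective family $f\colon X\to B$ with connected fibers over a smooth connected base, and a point $b\in B$, Xu \cite[Theorem 1.4]{Xu25} constructs an exact sequence
\begin{equation}\label{seq}
\pi_1(\LS^{\mathrm{Hdg}}(X_b))\xrightarrow{\ \iota_b\ }\pi_1(\VMHS(X))\longrightarrow\pi_1(\VMHS(B))\longrightarrow1,
\end{equation}
and studies the exceptional locus
$$NG(X/B):=\{b\in B:\iota_b\text{ is not injective}\}.$$
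It is a non-abelian analogue of the Hodge locus. As in \cite{Xu25}, we treat moduli stacks of curves as orbifolds.

The main theorem of that paper \cite[Theorem 1.5]{Xu25} concerns the universal curve $\mc C_g\to\mc M_g$ and has two parts. First, $NG(\mc C_g/\mc M_g)$ is non-empty for every $g\geq2$. The proof follows Lam \cite{Lam22} and exhibits arithmetic curves, of which there are finitely many in each genus. Second, for $g\geq3$ the sequence \eqref{seq} splits neither for $\mc C_g$ nor for $\Pic^1_{\mc C_g/\mc M_g}$. We strengthen both parts.

\begin{definition}
A \emph{hyperbolic pencil} on a smooth projective curve $C$ is a morphism of degree at least $2$ from $C$ to a compact hyperbolic orbicurve (see Section \ref{sec:prelim}).
\end{definition}

The quotient of a curve of genus at least $2$ by a non-trivial group of automorphisms is a hyperbolic pencil. So is any map of degree at least $2$ to a curve of genus at least $2$.

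\begin{theorem}\label{main}\hfill
\begin{enumerate}
\item The locus $NG(\mc C_2/\mc M_2)$ is dense in $\mc M_2$ for the Euclidean topology. It contains every genus two curve $y^2=q(x)h(x)$ with $\deg q=4$ and $\deg h=2$ for which $y^2=q(x)$ is isogenous to $\C/\Z[i]$. These curves fill out infinitely many hypersurfaces.
\item For $g\geq3$, the locus $NG(\mc C_g/\mc M_g)$ contains every curve with a hyperbolic pencil. In particular it contains every curve with a non-trivial automorphism, and hence the hyperelliptic locus, which has dimension $2g-1$.
\item The maps from $\pi_1(\VMHS(\mc C_g))$ and $\pi_1(\VMHS(\Pic^1_{\mc C_g/\mc M_g}))$ to $\pi_1(\VMHS(\mc M_g))$ do not split for $g=2$. Together with \cite{Xu25}, this covers all $g\geq2$.
\end{enumerate}
\end{theorem}

All the points we construct also lie in the locus $NG(X/B)^{\mathrm{red}}$, defined in the same way with pro-reductive quotients. For families of curves of genus at least $2$, this locus is a countable union of proper closed analytic subsets \cite[Theorem 1.6 and Lemma 4.6]{Xu25}. So our subvarieties of $NG(\mc C_g/\mc M_g)^{\mathrm{red}}$ have the largest possible dimension when $g=2,3$, and part (1) shows that the countable union need not be locally finite.

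The density in part (1) is an instance of a dichotomy. It applies to every family of hyperelliptic curves, and so to every family of curves of genus two.

\begin{theorem}\label{dichotomy}
Let $X\to B$ be a smooth projective family of curves of genus at least $2$ over a smooth connected variety. Assume that every fiber is a Galois cover of $\PP^1$. If the family is isotrivial, then $NG(X/B)$ is empty. Otherwise it is dense in $B$ for the Euclidean topology.
\end{theorem}

The closest earlier results treat local systems of small rank. Landesman and Litt \cite[Theorem 1.2.5]{LL24} show that a very general curve carries no integral variation of rank less than $2\sqrt{g+1}$ with infinite monodromy. Xu remarks that this gives another route to non-injectivity. In rank two it applies to the covers of a fixed arithmetic orbicurve, which move in dimension at most $2g-3$; see \cite{HZ26} for these rank two loci. Morris \cite[Theorem 1.1]{Mor25} shows that the locus where a complex variation of rank $r$ and level $\ell$ persists has codimension at least $g-(r-\ell)^2-\ell$. We prove the following partial converse to Theorem \ref{main}(2). An \emph{integral variation} will always mean a polarizable pure $\Q$-variation of Hodge structure whose local system admits a $\Z$-structure.

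\begin{theorem}\label{smallrank}
Let $X\to B$ be a smooth projective family of curves of genus $g\geq2$ whose image in $\mc M_g$ has dimension $d$. Suppose that $X$ carries an integral variation of rank $r$ with infinite monodromy on a fiber, and that $d>g-2+r^2/4$. Then $d\leq2g-1$, and equality forces every fiber to be hyperelliptic.
\end{theorem}

Thus a family of dimension greater than $2g-1$ cannot be obtained from a variation of rank at most $2\sqrt{g+1}$. We have no such bound in arbitrary rank, and we were not able to settle the following.

\begin{question}
Is $NG(\mc C_g/\mc M_g)$ dense in $\mc M_g$ when $g\geq3$?
\end{question}

The proofs use several ideas from elsewhere. The density results rest on the isogeny construction of Bogomolov and Tschinkel \cite{BT02}, whose unramified correspondences Markovi\'c \cite{Mar22} applied to the genus two mapping class group. Part (2) of Theorem \ref{main} uses the contrast between simple and non-simple loops under point-pushing, as Koberda and Santharoubane \cite{KS16} do for quantum representations. We detect non-simple loops in Kodaira--Parshin families by theorems of Kra \cite{Kra81} and Liu \cite{Liu20}. The main new step there is Proposition \ref{crossing}. Part (3) is a mod $2$ version of the classical torsion obstruction to splitting the Birman sequence.

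\section{Consequences of left exactness}\label{sec:prelim}

We use two standard facts. The map $\iota_b$ is injective if and only if every object of $\LS^{\mathrm{Hdg}}(X_b)$ is a subquotient of the restriction of an object of $\VMHS(X)$ \cite[Proposition 2.21]{DM82}. On a smooth projective variety, the local system of a polarizable complex variation of Hodge structure is semisimple, and each irreducible summand underlies such a variation \cite[1.12--1.13]{Del87}.

Part (1) of the next lemma is \cite[Lemma 3.1]{Xu25}, with an \'etale cover added.

\begin{lemma}\label{criteria}
Let $X\to B$ be a smooth projective family of curves and let $b\notin NG(X/B)$. Let $\nu\colon Y_b\to X_b$ be a connected finite \'etale cover and $\V$ an integral variation on $Y_b$.
\begin{enumerate}
\item Let $\Delta$ be a ball around $b$, and extend $Y_b$ to a cover $Y\to X_\Delta$. For every irreducible summand $L$ of $\V_\C$ and every $t\in\Delta$, the parallel transport $L_t$ of $L$ to $Y_t$ underlies a polarizable complex variation of Hodge structure.
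\item Suppose that the family is $\mc C_g\to\mc M_g$. If $\gamma\in\pi_1(X_b)$ is freely homotopic to a simple closed curve and $\gamma^n\in\pi_1(Y_b)$, then the eigenvalues of $\gamma^n$ on $\V$ are roots of unity.
\end{enumerate}
The same conclusions hold if $b\notin NG(X/B)^{\mathrm{red}}$.
\end{lemma}

When $B=\mc M_g$, a ball means a ball in Teichm\"uller space.

\begin{proof}
Under either hypothesis, $\nu_*\V$ is a subquotient of $\mathbb W|_{X_b}$ for some $\mathbb W\in\VMHS(X)$. Since $\V$ is a summand of $\nu^*\nu_*\V$, each irreducible summand $L$ of $\V_\C$ is a summand of $\nu^*(\mathbb U_\C|_{X_b})$ for one of the integral variations $\mathbb U=\Gr^W_k\mathbb W$ on $X$. Then $L_t$ is a summand of the pullback of $\mathbb U_\C$ to $Y_t$. This proves (1).

For (2), recall that $\pi_1(\mc C_g)$ is the pointed mapping class group $\Mod_{g,1}$, and that $\pi_1(X_b)$ maps to it by point-pushing. The image of $\gamma$ is $T_\alpha T_\beta^{-1}$ for two commuting Dehn twists \cite[Fact 4.7]{FM12}. A power of a Dehn twist is the monodromy of a holomorphic punctured disc in $\mc C_g$. So it acts quasi-unipotently on $\mathbb U$ by Borel's theorem \cite[Lemma 4.5]{Sch73}. Hence $\gamma$ acts quasi-unipotently on $\mathbb U$, and $\gamma^n$ does so on each $L$.
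\end{proof}

We also fix our conventions on orbicurves. An \emph{orbicurve} is a smooth connected projective curve $D$ with an order $m(x)\geq1$ at each point, equal to $1$ at all but finitely many points. It is \emph{hyperbolic} if $2g(D)-2+\sum_x(1-1/m(x))>0$. In that case it is $\Gamma\backslash\HH$ for a cocompact Fuchsian group $\Gamma\subset\PSL_2(\R)$. A \emph{morphism} $(D',m')\to(D,m)$ is a non-constant map $\phi\colon D'\to D$ such that $m(\phi(x))$ divides $e_\phi(x)m'(x)$ for all $x$, where $e_\phi$ is the ramification index. It is \emph{\'etale} if these two numbers are always equal. A morphism lifts to the universal covers, and the induced map of orbifold fundamental groups has image of finite index. A curve is an orbicurve with all orders equal to $1$.

\section{Failure of injectivity in genus at least three}

In this section we prove Theorem \ref{main}(2) by contradicting Lemma \ref{criteria}(2).

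\begin{definition}
Two geodesics in $\HH$ \emph{cross} if they meet in exactly one point of $\HH$. An element of a Fuchsian group $\Gamma$ is \emph{crossed} if it is hyperbolic and its axis crosses one of its own $\Gamma$-translates.
\end{definition}

\begin{proposition}\label{detect}
Let $w$ be a crossed element of a cocompact Fuchsian group $\Gamma$. There are a torsion-free subgroup $\Gamma_1\subset\Gamma$ of finite index, a power $w^n\in\Gamma_1$, and an integral variation on $\Gamma_1\backslash\HH$ on which $w^n$ has an eigenvalue of absolute value different from $1$.
\end{proposition}

\begin{proposition}\label{crossing}
Let $C$ have genus $g\geq3$, let $\phi\colon C\to\Gamma\backslash\HH$ be a hyperbolic pencil, and let $\psi\colon\pi_1(C)\to\Gamma$ be the induced map. Then $\psi(\gamma)$ is crossed for some simple closed curve $\gamma$ on $C$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}(2)]
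Choose $\gamma$ by Proposition \ref{crossing}, and apply Proposition \ref{detect} to $w=\psi(\gamma)$. The finite \'etale cover $Y\to C$ defined by $\psi^{-1}(\Gamma_1)$ maps to $\Gamma_1\backslash\HH$. On the pullback of the variation to $Y$, the element $\gamma^n$ has an eigenvalue which is not a root of unity. Hence $[C]\in NG(\mc C_g/\mc M_g)$ by Lemma \ref{criteria}(2).
\end{proof}

For Proposition \ref{detect} we need the following two results.
\begin{itemize}
\item (Kra \cite[Theorem 2]{Kra81}) Let $D$ be a closed hyperbolic surface. If the closed geodesic of $v\in\pi_1(D,y)$ has a transverse self-intersection, then the mapping class of $D\setminus\{y\}$ obtained by pushing $y$ along $v$ has a pseudo-Anosov piece.
\item (Liu \cite[Theorem 1.1]{Liu20}) If a mapping class of a compact orientable surface has a pseudo-Anosov piece, then some lift of it to a finite cover acts on first homology with an eigenvalue off the unit circle.
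\end{itemize}

\begin{proof}[Proof of Proposition \ref{detect}]
We first remove the torsion. Let $A$ be the axis of $w$ and suppose that $\delta A$ crosses $A$. Then $\delta$ does not send the attracting fixed point of $w$ to the repelling one, so the trace of $\delta w^k$ is unbounded as $k\to\infty$. Replacing $\delta$ by some $\delta w^k$, we may assume that $\delta$ has infinite order.

Let $\Gamma_2\subset\Gamma$ be a torsion-free normal subgroup of finite index, and let $d$ be the order of $\delta$ modulo $\Gamma_2$. Let $M$ be a common multiple of the orders of the torsion elements of $\Gamma$. The surface group $\Gamma_2$ is residually a finite $p$-group for every prime $p$. So $\Gamma_2$ contains a subgroup $\Gamma_3$, normal and of finite index in $\Gamma$, modulo which the order of $\delta$ is divisible by $dM$. Put $\Gamma_0=\langle\delta\rangle\Gamma_3$. If $x\in\delta^j\Gamma_3$ is torsion, then $dM$ divides $jM$. Hence $x\in\Gamma_2$ and $x=1$. Thus $\Gamma_0$ is torsion-free. Since $\delta\in\Gamma_0$, a positive power $v\in\Gamma_0$ of $w$ defines a closed geodesic with a transverse self-intersection on $D=\Gamma_0\backslash\HH$.

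We now use the Kodaira--Parshin construction. Let $G$ be the fundamental group of the complement of the diagonal in $D\times D$. The first projection gives an exact sequence
$$1\to F\to G\to\Gamma_0\to1,\qquad F=\pi_1(D\setminus\{y\}),$$
whose outer action is point-pushing. By the theorems of Kra and Liu, some lift $\tilde v\in G$ of $v$ normalizes a subgroup $F'\subset F$ of finite index and has an eigenvalue $\mu$ with $|\mu|\neq1$ on $H_1(F',\C)$. The profinite completion $\widehat F$ has trivial center, so it injects into $\widehat G$ \cite[Proposition 3]{And74}. Hence there is a subgroup $G_1\subset G$ of finite index with $G_1\cap F\subset F'$. Let $\Gamma_1$ be its image in $\Gamma_0$, and put $D_1=\Gamma_1\backslash\HH$.

The subgroup $G_1$ defines a finite cover $S\to D_1\times D$, with $S$ normal, branched at most along the graph of $D_1\to D$. Therefore $S\to D_1$ is a smooth projective family of connected curves, and the first cohomology of its fibers is an integral variation. Choose $k\geq1$ with $\tilde v^k\in G_1$. The map $H_1(G_1\cap F,\C)\to H_1(F',\C)$ is surjective, so $\tilde v^k$ has the eigenvalue $\mu^k$ on the source. The source is the homology of a punctured fiber of $S\to D_1$. Filling in the punctures removes only eigenvalues that are roots of unity. So the monodromy of $v^k$ has an eigenvalue off the unit circle.
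\end{proof}

For Proposition \ref{crossing} we need a theorem of Gallo, Kapovich and Marden \cite{GKM00}, in the form given by Le Fils \cite{LF23}: \emph{for every non-elementary representation of a closed surface group of genus at least $3$ in $\PSL_2(\C)$, there is a pants decomposition such that the group of each pair of pants maps isomorphically onto a Schottky group.} We call such a decomposition \emph{good}.

\begin{proof}[Proof of Proposition \ref{crossing}]
Suppose that no simple closed curve has crossed image. The image of $\psi$ has finite index in $\Gamma$, so it is non-elementary. Fix a good pants decomposition, with geodesic cuffs for the hyperbolic metric of $C$.

Call a component of the preimage of an open pair of pants in $\widetilde C$ a \emph{piece}. For a boundary line $l$ of a piece $P$, let $c_{P,l}\in\pi_1(C)$ be the generator of the stabilizer of $l$ which translates in the boundary orientation of $P$. We write $c^+$ and $c^-$ for the attracting and repelling fixed points of a hyperbolic element $c$. Let $A_l\subset\HH$ be the axis of $\psi(c_{P,l})$. For distinct boundary lines $l,l'$ of $P$, the elements $\psi(c_{P,l})$ and $\psi(c_{P,l'})$ do not commute. As $\Gamma$ is discrete,
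\begin{equation}\label{ends}
A_l\text{ and }A_{l'}\text{ have no common endpoint.}
\end{equation}

Each pair of pants has three seams, one joining each pair of its boundary components. Whenever a lifted seam joins the boundary lines $l,l'$ of $P$, draw the geodesic from $c_{P,l}^+$ to $c_{P,l'}^+$. These \emph{spiral leaves} and the lifted cuffs form a lamination $\lambda$ of $\widetilde C$ whose complementary regions are ideal triangles. This is the usual cutting of each pair of pants into two ideal triangles. Define the \emph{image} of the above spiral leaf to be the geodesic of $\HH$ from $\psi(c_{P,l})^+$ to $\psi(c_{P,l'})^+$. Define the image of a lifted cuff $l$ to be $A_l$.

\emph{Step 1. No two $\Gamma$-translates of images of leaves cross.}
Choose a simple closed geodesic $\gamma$ which meets every pair of pants only in arcs parallel to seams, with all three seams occurring. This amounts to strict triangle inequalities among its intersection numbers with the cuffs. These inequalities define a non-empty open set of measured laminations, and weighted simple closed curves are dense \cite{PH92}, so $\gamma$ exists.

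Let $(l_j)_{j\in\Z}$ be the lifted cuffs met by the axis of $\gamma$, in order, with $l_{j+k}=\gamma l_j$. Let $P_j$ be the piece between $l_j$ and $l_{j+1}$, and put
$$c_j=c_{P_{j-1},l_j}=c_{P_j,l_j}^{-1}.$$
Twisting $\gamma$ to the left $n$ times about every cuff gives a simple closed curve, represented by
$$\gamma_n=c_1^nc_2^n\cdots c_k^n\,\gamma.$$
Represent elements of $\Gamma$ by matrices. After rescaling, $\psi(c_j)^n$ converges to a rank one matrix with image $\psi(c_j)^+$ and kernel $\psi(c_j)^-$. By \eqref{ends}, $\psi(c_j)^-\neq\psi(c_{j+1})^+$ for all $j$. So, after rescaling, $\psi(\gamma_n)$ converges to a rank one matrix with image $\psi(c_1)^+$ and kernel $\psi(\gamma)^{-1}\psi(c_k)^-=\psi(c_0)^-$. These two points are distinct. Hence $\psi(\gamma_n)$ is hyperbolic for large $n$, and its axis converges to the image of the spiral leaf between $l_0$ and $l_1$.

Shifting the indices replaces $\gamma_n$ by a conjugate, and every seam occurs in $\gamma$. Thus each $\Gamma$-translate of the image of a spiral leaf is a limit, as $n\to\infty$, of $\Gamma$-translates of the axis of $\psi(\gamma_n)$. Crossing is an open condition and $\psi(\gamma_n)$ is not crossed, so no two of these limits cross. Finally, $A_l$ is itself a limit of images of spiral leaves of $P$: apply $\psi(c_{P,l})^{-n}$ to one which ends at $\psi(c_{P,l})^+$. This proves Step 1.

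\emph{Step 2. The map $\psi$ is injective.}
By \eqref{ends}, the images of the three sides of a complementary triangle of $\lambda$ bound an ideal triangle in $\HH$. For a piece $P$, let $\Omega_P$ be the union of these image triangles, sides included, over all triangles in $P$. This set is connected, and $\Omega_{\delta P}=\psi(\delta)\Omega_P$ for $\delta\in\pi_1(C)$.

Let $l$ be a boundary line of $P$. The axis $A_l$ crosses no side of these triangles, by Step 1. It is not a side, by \eqref{ends}. A complete geodesic which meets the interior of an ideal triangle crosses a side, so $A_l$ is disjoint from $\Omega_P$. Thus $\Omega_P$ lies on one side of $A_l$. We saw in Step 1 that $A_l$ lies in the closure of $\Omega_P$.

Let $P'$ be the other piece along $l$, and put $u=\psi(c_{P,l})$. Then $\Omega_P$ contains the image of a leaf with endpoints $u^+,x$, and $\Omega_{P'}$ contains one with endpoints $u^-,x'$, where $x,x'\notin\{u^+,u^-\}$. Suppose that $x$ and $x'$ lie on the same side of $A_l$. Then for large $n$ the points $u^-,x,u^nx',u^+$ occur in this order on the circle. The geodesics $(x,u^+)$ and $(u^-,u^nx')$ then cross, contrary to Step 1. So $\Omega_P$ and $\Omega_{P'}$ lie on opposite sides of $A_l$.

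Now let $Q_0,\dots,Q_m$, with $m\geq1$, be a path without backtracking in the tree of pieces. Let $A_j$ be the image of the line between $Q_{j-1}$ and $Q_j$, and let $H_j$ be the open half-plane bounded by $A_j$ which contains $\Omega_{Q_j}$. The disjoint geodesics $A_j$ and $A_{j+1}$ both lie in the closure of $\Omega_{Q_j}$. Hence $A_{j+1}\subset H_j$ and $A_j\cap H_{j+1}=\emptyset$, which gives $H_{j+1}\subset H_j$. So $\Omega_{Q_m}\subset H_1$ is disjoint from $\Omega_{Q_0}$. It follows that an element of $\ker\psi$ stabilizes every piece. As $\psi$ is injective on the stabilizer of a piece, $\ker\psi$ is trivial.

\emph{Step 3. Conclusion.}
Put $\Pi=\psi(\pi_1(C))$. The pencil lifts to a non-constant map $C\to\Pi\backslash\HH$ between curves of the same genus $g\geq 3$, which is therefore an isomorphism. So we may identify $\widetilde C$ with $\HH$. Then $[\Gamma:\Pi]=\deg\phi\geq2$, every pants decomposition is good, and every leaf is its own image.

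A geodesic which crosses no leaf of $\lambda$ is a leaf. By Step 1, $\Gamma$ therefore preserves $\lambda$. It also preserves the set of lifted cuffs, since these are the non-isolated leaves. Any simple closed geodesic is the only common cuff of two suitable pants decompositions. Hence $\Gamma$ preserves the set of lifts of each simple closed geodesic of $C$.

Take two simple closed geodesics which meet in exactly one point, and let $x\in\HH$ lie over that point. Their preimages intersect in $\Pi x$. So $\Gamma x=\Pi x$, that is, $\Gamma=\Pi\cdot\mathrm{Stab}_\Gamma(x)$. The stabilizer preserves the lift through $x$ of the first geodesic, so it has order at most $2$. Thus $[\Gamma:\Pi]=2$, and $C$ has a non-trivial involution which preserves every simple closed geodesic. Its mapping class is non-trivial and commutes with all Dehn twists. This is impossible, because $\Mod_g$ has trivial center for $g\geq3$ \cite[Theorem 3.10]{FM12}.
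\end{proof}

\begin{remark}
The hypothesis $g\geq3$ was used twice, and both uses are necessary. In genus two, Step 3 fails for the hyperelliptic quotient. If one forgets one of its six orbifold points, one obtains a pentagon representation in the sense of \cite{LF23}, which has no good pants decomposition.
\end{remark}

\section{Density of the exceptional locus}

In this section we prove Theorem \ref{main}(1) and Theorem \ref{dichotomy}. We work with holomorphic families of orbicurves over a ball $\Delta$, in which the orbifold points form disjoint sections.

Following \cite{BT02}, write $O\Rightarrow O'$ if some family of connected finite \'etale covers of $O$ admits a family of morphisms to $O'$. This relation is transitive, because \'etale covers pull back along morphisms. Replacing the order of a point by one of its divisors gives a morphism, so in particular orbifold points may be forgotten. We write $\PP(m_1,\dots,m_n)$ for a family of projective lines with orbifold points of orders $m_1,\dots,m_n$. We call it \emph{moving} if some cross-ratio of these points is non-constant.

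\begin{proposition}\label{cm}
Let $X\to B$ be a smooth projective family of curves, and let $\Delta$ be a ball in $B$ with $X_\Delta\Rightarrow\PP(2,2,2,2,2)$. Let $E_t$ be the double cover of the line branched at the first four orbifold points, and suppose that $j(E_t)$ is non-constant. Then every $b\in\Delta$ for which $E_b$ is isogenous to $\C/\Z[i]$ lies in $NG(X/B)$. These points are dense in $\Delta$.
\end{proposition}

\begin{proof}
Take as origin of $E_t$ a point over the fifth orbifold point. Write $E_t=\C/(\Z+\tau(t)\Z)$ with $\tau\colon\Delta\to\HH$ holomorphic and non-constant. The condition on $b$ says that $\tau(b)\in\Q(i)$. Since $\tau$ is an open map, such points are dense. Fix one of them.

For a finite subset $S$ of an elliptic curve $E$, let $E(S)$ be the orbicurve with order $2$ at the points of $S$. With order $2$ at both points over the fifth orbifold point, $E_t$ is \'etale over $\PP(2,2,2,2,2)$. Hence $X_\Delta\Rightarrow E(0)$. If $E'\to E$ is an isogeny with kernel $K$, then $E'(K)\to E(0)$ is \'etale and $E'(K)\to E'(0)$ is a morphism. So $E(0)\Rightarrow E'(0)$; this is the construction of \cite{BT02}. The lattice $\Z+\tau(b)\Z$ contains $N\Z[i]$ for some $N\geq1$. After passing to the corresponding isogenous family, we may assume that $\tau(b)=i$, with $\tau$ still non-constant. We thus have a finite \'etale cover $Y\to X_\Delta$ and a family of morphisms $h_t\colon Y_t\to E_t(0)$.

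Write $E_b(0)=\Gamma\backslash\HH$. Its quotient by multiplication by $i$ is the line with orders $2,4,8$. The triangle group $(2,4,8)$ is arithmetic \cite[Theorem 3]{Tak77}. So a subgroup $\Gamma'\subset\Gamma$ of finite index lifts to a torsion-free group of norm one units in a quaternion order. The resulting representation $\Gamma'\to\SL_2(\R)$ is a complex summand of the first cohomology of a family of abelian varieties over the Shimura curve $\Gamma'\backslash\HH$ \cite[\S6]{Del71}. Enlarge $Y$ so that $(h_b)_*$ takes values in $\Gamma'$, and let
$$\rho\colon\pi_1(Y_b)\to\Gamma'\to\SL_2(\R)$$
be the composite. It has Zariski dense image, and it is a complex summand of an integral variation on $Y_b$.

Suppose that $b\notin NG(X/B)$, and let $t\in\Delta$. By Lemma \ref{criteria}(1), $\rho$ underlies a polarized complex variation on $Y_t$. Since $\rho$ is irreducible, its invariant Hermitian form is unique up to a real scalar. That form has signature $(1,1)$, and its null lines are the real lines. So the variation has two Hodge components, and the Hodge filtration gives a $\rho$-equivariant holomorphic map
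$$u\colon\widetilde Y_t\to\PP^1(\C)\setminus\PP^1(\R).$$

Let $z\colon\HH\to\C$ lift the map $\HH\to E_b=\C/\Z[i]$. Let $\alpha,\beta\in H^1(Y_t,\Z)$ be the pullbacks by $h_t$ of the basis dual to $1,\tau(t)$. These classes are non-zero and constant in $t$. If $u$ takes values in $\HH$, then $d(z\circ u)$ is a holomorphic form on $Y_t$ of class $\alpha+i\beta$. If $u$ takes values in the lower half-plane, then the conjugate of $d(z\circ\bar u)$ is a holomorphic form of class $\alpha-i\beta$. On the other hand, the invariant differential of $E_t$ pulls back to a holomorphic form of class $\alpha+\tau(t)\beta$. Subtracting, we find
$$(\tau(t)\mp i)\beta\in H^{1,0}(Y_t).$$
A non-zero real class is not of type $(1,0)$, and $\tau(t)\in\HH$. So $\tau(t)=i$ for every $t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Over a ball in Teichm\"uller space, the hyperelliptic map is a morphism to the line with order $2$ at any five of the six branch points. The cross-ratio of any four of them is non-constant. So Proposition \ref{cm} applies. Each of the infinitely many $j$-invariants in the isogeny class of $\C/\Z[i]$ gives a hypersurface, and a given curve lies on only finitely many of these.
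\end{proof}

To treat all Galois covers of the line we need the following lemma. Its proof is combinatorial and is given in the Appendix.

\begin{lemma}\label{reduction}
If $O=\PP(m_1,\dots,m_n)$ is hyperbolic and moving, then $O\Rightarrow O'$ for some moving $O'=\PP(2,2,2,2,2)$.
\end{lemma}

For a single curve, reductions of this kind go back to Poonen \cite{Poo05}, and much stronger domination results are proved in \cite{Bel26}. What matters here is that the target still moves.

\begin{proof}[Proof of Theorem \ref{dichotomy}]
Suppose that the family is isotrivial, and let $b\in B$. The scheme $\mathrm{Isom}_B(X_b\times B,X)$ is finite \'etale over $B$. Let $B'$ be its component through the identity of $X_b$, so that $X_b\times B'\to X$ is finite \'etale. Pull an object of $\VMHS(X_b)$ back to $X_b\times B'$ and push it forward to $X$. The restriction of the result to $X_b$ contains the original object as a summand. Hence $\iota_b$ is injective.

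Suppose that the family is not isotrivial. Its automorphism scheme is finite \'etale over a dense Zariski open subset of $B$. Let $\Delta$ be a ball in this subset. Some finite group of automorphisms of $X_\Delta$ over $\Delta$ has quotient of genus zero. So $X_\Delta$ is \'etale over a hyperbolic family $\PP(m_1,\dots,m_n)$. This family is moving, since otherwise the moduli map would be constant on $\Delta$, and hence on $B$. By Lemma \ref{reduction} and Proposition \ref{cm}, $NG(X/B)$ is dense in $\Delta$.
\end{proof}

\section{Variations of small rank}

In this section we prove Theorem \ref{smallrank} by showing that its hypotheses force hyperbolic pencils to exist. As in \cite{LL24} and \cite{Mor25}, the rank enters through a bound on the number of sections of a vector bundle.

\begin{lemma}\label{count}
The curves of genus $g$ with a hyperbolic pencil lie in countably many algebraic families of dimension at most $2g-1$. The families of dimension $2g-1$ consist of hyperelliptic curves.
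\end{lemma}

\begin{proof}
Let the pencil have degree $e\geq2$. Let its target have genus $h$, with $n$ orbifold points and orbifold Euler characteristic $-\kappa$. Then $\kappa>0$ and $\kappa\geq2h-2+n/2$. By the Riemann--Hurwitz formula, there are at most $2g-2-e\kappa$ branch points besides the orbifold points. So the corresponding Hurwitz space has dimension at most
$$(3h-3+n)+(2g-2-e\kappa)\leq2g-1-h.$$
The value $2g-1$ requires $h=0$ and $e=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smallrank}]
Replace $B$ by a smooth $d$-dimensional subvariety on which the Kodaira--Spencer map is injective. Let $(\mc E,\theta)$ be the Higgs bundle of the variation. For a fiber $C=X_b$, let $\mc I\subset\End(\mc E)|_C$ be the image of $T_X|_C$ under $\theta$, and let $k$ be its rank.

Since $\theta\wedge\theta=0$, the generic fiber of $\mc I$ consists of commuting nilpotent endomorphisms. By Schur's theorem, a commutative algebra of $r\times r$ matrices has dimension at most $r^2/4+1$. Adjoining the identity, we get $k\leq r^2/4$. The same relation shows that $\mc I$ is killed by the Higgs field of $\End(\mc E)|_C$. This Higgs bundle is polystable of degree zero \cite[Theorem 1]{Sim92}, so $\deg\mc I\leq0$.

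We have $\theta(T_C)\neq0$. Otherwise the monodromy on $C$ would be unitary and integral, hence finite. Let $\mc L$ be the saturation of $\theta(T_C)$ in $\mc I$, so that $\deg\mc L\geq2-2g$. The vector bundle $\mc N=\mc I/\mc L$ has rank $k-1$ and degree at most $2g-2$, and it is a quotient of $T_bB\otimes\mc O_C$. If $k\geq2$, then $k-2$ general sections span a trivial subbundle of $\mc N$ with quotient $\det\mc N$. A line bundle of degree at most $2g-2$ has at most $g$ independent sections. So, for any $k\geq1$,
$$h^0(\mc N)\leq g+k-2<d.$$
Thus $T_bB\to H^0(\mc N)$ has a non-zero kernel for every $b$. This kernel consists of the vectors whose local lifts $\tilde v$ to $T_X|_C$ satisfy $\theta(\tilde v)\wedge\theta(T_C)=0$ in $\bigwedge^2\End(\mc E)$. Over a dense open subset of $B$ the kernels therefore form a holomorphic subbundle of $T_B$. Through any point $b$ of this subset choose a small disc $\Delta$ tangent to the subbundle.

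The period map $\Phi\colon\widetilde X_\Delta\to\mc D$ then has rank at most one everywhere. The monodromy group $\Lambda$ of $X_\Delta$ is discrete, so it acts properly on $\mc D$. Since $X_t$ is compact, $\Phi(\widetilde X_t)$ is a closed irreducible analytic curve, stable under $\Lambda$. Apply the constant rank theorem at a point where $\theta(T_C)\neq0$. It shows that, for $t$ near $b$, this curve shares an open subset with $\Phi(\widetilde X_b)$. So the two curves coincide. Let $W$ be their normalization. Horizontal holomorphic maps $\C\to\mc D$ are constant, by the distance decreasing property \cite[\S3]{Sch73}. Hence $W$ is uniformized by $\HH$, and $O=\Lambda\backslash W$ is a compact hyperbolic orbicurve.

We obtain morphisms $X_t\to O$ whose degree is independent of $t$. If this degree were $1$, all these $X_t$ would be isomorphic, contradicting the injectivity of the Kodaira--Spencer map. So $X_b$ has a hyperbolic pencil for all $b$ in a dense open set. The theorem now follows from Lemma \ref{count}, Baire's theorem, and the fact that the hyperelliptic locus is closed.
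\end{proof}

\section{Sections in genus two}

It remains to prove Theorem \ref{main}(3). As in \cite[Corollary 6.6]{Xu25}, we allow the base to shrink.

\begin{theorem}
Let $U\subset\mc M_2$ be a non-empty Zariski open substack, and let $X\to U$ be the restriction of $\mc C_2$ or of $\Pic^1_{\mc C_2/\mc M_2}$. Then $\pi_1(\VMHS(X))\to\pi_1(\VMHS(U))$ has no section.
\end{theorem}

\begin{proof}
The universal curve maps to $\Pic^1$ over the base, so it suffices to treat $\Pic^1$. A section induces a section on groups of connected components, and these are the \'etale fundamental groups by a result of Andr\'e; see \cite[Theorem 6.3, Remarks 6.5 and 6.7]{Xu25}.

Let $C$ be a fiber of $\mc C_2$, and put $\Pi=\pi_1(C)$ and $H=H_1(C,\mathbb F_2)$. The group $\widehat\Pi$ has trivial center, so it injects into $\widehat{\Mod}_{2,1}$ \cite[Propositions 3 and 18]{And74}. Dividing by the kernel of $\widehat\Pi\to H$ gives an extension
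$$1\to H\to Q\to\widehat{\Mod}_2\to1.$$
The fundamental group of $\Pic^1_{\mc C_2/\mc M_2}$ is $\Mod_{2,1}/[\Pi,\Pi]$. So a section would give a homomorphism $s\colon\pi_1(U)\to Q$ lifting the surjection $\pi_1(U)\to\Mod_2$.

The hyperelliptic involution $\sigma$ is central in $\Mod_2$ and acts trivially on $H$. Its lifts to $Q$ form an $H$-torsor $S$, and conjugation defines an action of $\Mod_2$ on $S$ compatible with its action on $H$. Since $\sigma$ acts trivially on Teichm\"uller space, it comes from a central element of $\pi_1(U)$. The image of this element under $s$ is a fixed point in $S$. Hence $S\cong H$ as a $\Mod_2$-set, and its orbits have sizes $1$ and $15$.

However, the preimage of $\langle\sigma\rangle$ in $\Mod_{2,1}$ is the orbifold group of $C/\sigma$,
$$\langle x_1,\dots,x_6\mid x_1^2=\dots=x_6^2=x_1\cdots x_6=1\rangle.$$
Its image in $Q$ has order $32$ and contains $H$ as a central subgroup of index $2$. So this image is the abelianization $(\Z/2)^5$, in which the $x_i$ are distinct. Every involution of the orbifold group is conjugate to some $x_i$. The $x_i$ therefore give a $\Mod_2$-stable subset of $S$ with six elements, a contradiction.
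\end{proof}

\section{Appendix: Proof of Lemma \ref{reduction}}

We first construct some Belyi maps.

\begin{lemma}\label{dessin}
Let $3\leq p\leq q\leq r$ be odd integers. There is a rational function of degree greater than $1$, branched only over $0,1,\infty$, whose ramification indices over these points lie in $\{1,p\}$, $\{1,q\}$ and $\{1,r\}$ respectively.
\end{lemma}

\begin{proof}
By the Riemann existence theorem it suffices to draw a connected bipartite graph on the sphere, with more than one edge, of the following kind. Black vertices have valence $1$ or $p$, white vertices have valence $1$ or $q$, and faces have $2$ or $2r$ sides. Two divisions with remainder give
$$r-q=k(p+q-2)+a(p-1)+e,$$
with $k,a,e\geq0$, with $e\leq p-3$ even, and with $a(p-1)+e\leq p+q-4$. In particular $a\leq(q-1)/2$.

Start from an alternating path with $k+1$ white and $k$ black vertices. Attach leaves until these vertices have valences $q$ and $p$. The resulting tree has $q+k(p+q-2)$ edges, and its last white vertex carries at least $q-1$ black leaves. Attach $p-1$ new leaves to each of $a$ of these.

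If $e>0$, put $w=(p+1-e)/2\leq(p-1)/2$, so that $a+w\leq q-1$. Replace $w$ of the remaining black leaves at the last white vertex by a single black vertex, joined to it by $w$ parallel edges. Attach $p-w$ leaves to this black vertex, in the outer face. Counting the parallel edges only once, this adds $p+1-2w=e$ edges.

Counted in this way, the graph is a tree with $r$ edges. So its outer face has $2r$ sides, and all other faces have two.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
Say that a family is \emph{reducible} if it satisfies the conclusion of the lemma. A moving family with at least five orbifold points, all of even order, is reducible: lower the orders and forget points. We use two operations.

(a) Consider a moving $\PP(m,m,a,b)$, with its points at $0,\infty,1,s^m$, where $s$ is a non-constant function on $\Delta$. The \'etale cover $z\mapsto z^m$ has points of order $a$ at $\mu_m$ and of order $b$ at $s\mu_m$. For $1\neq\zeta\in\mu_m$, the cross-ratio of $1,\zeta,s,\zeta s$ is non-constant. So $\PP(m,m,a,b)\Rightarrow\PP(a,a,b,b)$ with moving target. The same cover shows that a moving $\PP(m,m,2,2)$ is reducible if $m\geq3$.

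(b) In a moving $\PP(m,m,m,m)$ we may place the points at $\pm1,\pm s$. Then $z\mapsto z^2$ is a morphism to a moving $\PP(m,m,2,2)$.

We claim that a moving $\PP(m,m,a,b)$ is reducible whenever $m,a,b\geq2$ are not all equal to $2$. If $a=b=2$, this is part of (a). Otherwise we may assume $a\geq3$, and we pass to $\PP(a,a,b,b)$ by (a). This is reducible if $b=2$. If $b\geq3$, we pass to $\PP(b,b,b,b)$ by (a), and then to the reducible family $\PP(b,b,2,2)$ by (b). This proves the claim.

Now let $O$ be hyperbolic and moving. Suppose first that all its orders are even. We may assume that it has exactly four orbifold points. By hyperbolicity one order exceeds $2$. Lower the other three to $2$ and apply the claim.

Suppose next that some orbifold point has odd order. Some cross-ratio involving this point is non-constant. Keep only those four points, and lower their orders to primes. These primes are not all $2$. If two of them agree, the claim applies. Otherwise three of them are odd primes $p<q<r$. Place the corresponding points at $0,1,\infty$, so that the fourth point moves. Lemma \ref{dessin} gives an \'etale cover of $\PP(p,q,r)$ of genus zero and degree greater than $1$. This cover is hyperbolic, so it has at least three orbifold points, with orders in $\{p,q,r\}$. Its Euler characteristic differs from that of $\PP(p,q,r)$, so two of these points have the same order. Keep these two, a third one, and one preimage of the moving point. The claim applies to the resulting family.
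\end{proof}

\end{document}
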